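\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hX}{\widehat X}
\newcommand{\hpi}{\widehat\pi}
\numberwithin{equation}{section}

\title[Fourgonal fibrations]{On the slope of fourgonal fibrations with arbitrary singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the slope of a fourgonal fibration of genus $g\ge 10$ from below in terms of the splitting type of its bundle of conics. Nothing is assumed about the singular fibers. The bound is attained in every genus, and for large $g$ we find the least slope for every splitting type.
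\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{fibration} we mean a morphism $f\colon S\to B$ with connected fibers from a smooth complex projective surface onto a smooth curve. We always take $f$ relatively minimal and not locally trivial, with general fiber $F$ of genus $g\ge2$. Its \emph{slope} is
$$
s(f)=\frac{K_f^2}{\chi_f},\qquad K_f=K_S-f^*K_B,\qquad \chi_f=\deg f_*\sO_S(K_f)>0 .
$$
Xiao \cite{X} and Cornalba--Harris \cite{CH} proved that $s(f)\ge4-4/g$. Trigonal fibrations obey stronger inequalities, due to Stankova \cite{S} and Barja--Stoppino \cite{BS}. Bounds which grow with the gonality were found by Lu--Zuo \cite{LZ}.

Suppose that $f$ is \emph{fourgonal}, so that $F$ has a gonal map $h\colon F\to\mP^1$ of degree four. The Casnati--Ekedahl bundle of conics of $h$ splits as $\sO(\alpha)\oplus\sO(\beta)$, with $\alpha\le\beta$ and $\alpha+\beta=g+3$. We call $(\alpha,\beta)$ the \emph{type} of $f$; it is \emph{balanced} if $\beta-\alpha\le1$. For $g\ge10$, Beorchia and Zucconi \cite{BZ} obtained the lower bounds
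$$
\frac{16(g-1)}{3g+1},\qquad \frac{16(g-1)}{3g+2},\qquad \frac{24(g-1)}{5g+3},
$$
respectively for balanced type and odd genus, for balanced type and even genus, and when $h$ does not factorise. They require $f$ to be semistable, to have a good Gorenstein factorisation, and to have $h$ simply branched. For the last two bounds they impose a further condition $(\dagger)$ on the singular fibers and on the branch curve.

Sharp bounds are known for some special classes. Patel \cite{P} treats sweeping families of stable curves with $g\equiv3\pmod 6$. Enokizono \cite{E} treats primitive cyclic covers of ruled surfaces; in degree four his constant is $36(g-1)/(7g+3)$. Cornalba and Stoppino \cite[Theorem 3.1]{CS} proved the sharp inequality
\begin{equation}\label{CS}
s(f)\ge\frac{4(g-1)}{g-\gamma}
\end{equation}
for every fibration whose general fiber is a double cover of a curve of genus $\gamma<(g-1)/4$.

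\subsection{Our result}
In view of \eqref{CS}, the fourgonal fibrations left to study are those satisfying:
\begin{itemize}
\item[$(*)$] $h$ does not factorise through a double cover of a curve of genus $\gamma<(g-1)/4$.
\end{itemize}
Put $k=2\alpha-\beta$. For numbers $c$ and $\eta$ put $W_c=g+3+2k-6c$ and
$$
\tau_{c,\eta}=\frac{(2g-12)W_c+k(2k-3c)}{9\big((g-1)W_c-\eta\big)},\qquad
s_{c,\eta}=\frac4{1-\tau_{c,\eta}} .
$$

\begin{main}
Consider the fourgonal fibrations $f$ of genus $g\ge10$ and type $(\alpha,\beta)$ which satisfy $(*)$. They exist if and only if $k\ge0$.
\begin{enumerate}
\item Each of them satisfies
$$
s(f)\ \ge\ \frac{36(g-1)}{7g+3-\rho},\qquad
\rho=\max\Big\{0,\ \frac{k(2k-3)}{g+2k-3}\Big\}.
$$
The bound is attained if $k=0$, and if $\alpha$ is even and $k\ge2$. If equality holds, then $S$ is the minimal resolution of a quadruple cover $\pi$ of a geometrically ruled surface over $B$, with at most rational double points, whose ramification divisor satisfies $R\equiv\frac14\pi^*\pi_*R$.
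\item There is an absolute constant $g_0$ such that, for $g\ge g_0$, the least slope for the remaining types is exactly
$$
\begin{cases}
s_{2/3,\,1/3}&\text{if $\alpha$ is even and $k=1$},\\[2pt]
\min\{s_{1,\,2\alpha-3},\ s_{0,\,(k+1)^2}\}&\text{if $\alpha$ is odd, $\alpha<\beta$ and $k\ge1$},\\[2pt]
\dfrac{16(g^2+4g-9)}{3g^2+16g-11}&\text{if $\alpha=\beta$ is odd}.
\end{cases}
$$
\end{enumerate}
All these minima are attained by fibrations for which $h$ does not factorise.
\end{main}

In particular, all the auxiliary hypotheses of \cite{BZ} can be dropped, semistability included, and two of the three constants improve.

\begin{cor}\label{cor}
Let $f$ be any fourgonal fibration of genus $g\ge10$.
\begin{enumerate}
\item If $g$ is odd and the type is balanced, then $s(f)\ge\frac{16(g-1)}{3g+1}$.
\item If $g$ is even and the type is balanced, then $s(f)\ge\frac{16(g-1)}{3g+2}$. Unless $h$ factorises through a curve of genus $\frac{g-2}4$, the stronger bound $s(f)\ge\frac{8(g-1)(2g-3)}{3g^2-3g-2}$ holds.
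\item If $h$ does not factorise, then $s(f)\ge\frac{36(g-1)}{7g+3}$.
\end{enumerate}
These bounds are sharp for $g\equiv1\pmod4$, for $g\equiv2\pmod4$ and for $g\equiv0\pmod3$ respectively.
\end{cor}

\begin{rem}
For large $g$ in the other congruence classes, the optimal constants are read off from the Main Theorem. For example, for balanced type and $4\mid g$ the optimal constant is $\frac{16(g-1)(g-2)}{g(3g-5)}$. We have not computed $g_0$. For $10\le g<g_0$ and the types of part (2), we prove the bound of part (1) but do not determine the minimum.
\end{rem}

\subsection{The contents of each section}
Three ideas are taken from \cite{BZ} (see also \cite{BZ2}): writing the invariants through the Casnati--Ekedahl bundles, applying the Hodge index theorem to the ramification divisor, and using the Brosius extension \cite{B} of the bundle of conics.

In Section 2 we blow up a ruled surface until the quadruple cover has mild singularities, and we count the $(-1)$-curves which this creates. In Section 3 we use the covariants of the resolvent cubic to build a nef divisor. Section 4 proves the inequality in part (1), and Section 5 constructs the extremal fibrations. Section 6 proves part (2).

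\section{Preliminary results}

Let $f$ be as in the Main Theorem. We write $n=g+3$ and $\delta=\beta-\alpha$, so that
$$
3\alpha=n+k,\qquad 3\delta=n-2k,\qquad \beta=k+2\delta .
$$

\subsection{Quadruple covers}
Two distinct base point free pencils of degree four map $F$ to $\mP^1\times\mP^1$ either birationally, which forces $g\le9$, or two to one onto a curve of geometric genus at most one. So by $(*)$ the pencil of $h$ is unique, and it is defined over $\mC(B)$. By Tsen's theorem, $\mC(S)$ is then a quartic extension of the function field of $B\times\mP^1$.

A \emph{model} is a smooth projective surface $Y\to B$ with this last function field. Let $\hpi\colon\hX\to Y$ be its normalisation in $\mC(S)$, let $X$ be the minimal resolution of $\hX$, and let $\pi\colon X\to Y$ be the induced map. Then $X\to S$ is a composition of blow-ups, whose number we call $\epsilon$.

Write $\hpi_*\omega_{\hX/Y}=\sO_Y\oplus\sE$, where $\sE$ is the kernel of the trace. The \emph{bundle of conics} $\sF$ is the kernel of $\Sym^2\sE\to(\hpi_*\omega_{\hX/Y}^{\otimes2})^{\vee\vee}$. Both sheaves are reflexive, hence locally free, of ranks $3$ and $2$. The cover is Gorenstein outside a finite subset of $Y$. There, by \cite{CE}, the map above is onto, and $\hX$ is the complete intersection in $\mP(\sE)$ of the conics of $\sF$. Moreover $\det\sF\cong\det\sE$. We put
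$$
c_1=c_1(\sE)=c_1(\sF),\qquad K=K_{Y/B},\qquad P=c_1+2K .
$$
The \emph{degree} of a divisor is its intersection number with a fiber $L$ of $Y\to B$. The branch divisor $\Br\sim2c_1$ has degree $2n$ and coefficients at most $3$.

\subsection{First inequalities for the invariants}
Call $p\in Y$ \emph{bad} if $\hX$ has a non-rational singularity over $p$ at which $\hpi$ has local degree at least three.

\begin{prop}\label{inv}
If $Y$ has no bad points, then
\begin{enumerate}
\item $K_f^2-4\chi_f\ge c_2(\sF(2K))+\epsilon$;
\item $K_f^2\le P^2+\epsilon$;
\item $\chi_f\le\frac12c_1(c_1+K)-c_2(\sE)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $K_f^2=K_{X/B}^2+\epsilon$ and $\pi_*K_{X/B}\equiv2P$. Thus $K_{X/B}-\frac12\pi^*P$ is orthogonal to all pull-backs, and the Hodge index theorem gives (2).

Let $\pi'\colon X'\to Y$ be obtained by resolving minimally only the rational singularities of $\hX$. The remaining singularities are double points, so $R=K_{X'/Y}$ is Cartier. By rationality $\pi'_*\sO(R)=\sO_Y\oplus\sE$ and $\chi(\sO_{X'})=\chi(\sO_Y\oplus\sE^\vee)$. Hence
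$$
\chi':=\chi(\sO_{X'})-(g-1)(g(B)-1)=\tfrac12c_1(c_1+K)-c_2(\sE).
$$
The map $\Sym^2\sE\to\pi'_*\sO(2R)$ has kernel $\sF$ and cokernel of finite length. Since $R$ is nef on the exceptional curves, $R^1\pi'_*\sO(2R)=0$ by Kawamata--Viehweg vanishing. So $\chi(\sO_{X'}(2R))\ge\chi(\Sym^2\sE)-\chi(\sF)$. By Riemann--Roch this reads $R^2\ge2c_1^2-4c_2(\sE)+c_2(\sF)$. As $K_{X'/B}^2=R^2+4c_1K+4K^2$, we get $K_{X'/B}^2-4\chi'\ge c_2(\sF(2K))$.

The canonical resolution of the double points \cite[III.7, V.22]{BHPV} lowers $\chi$ by $\sum\binom{l_j}2$ and $K^2$ by $\sum2(l_j-1)^2$, for certain integers $l_j\ge1$. So it does not lower $K^2-4\chi$. Neither does the contraction onto $X$. This proves (1) and (3).
\end{proof}

\subsection{Removing the bad points}
Let $Y\to Y_0$ be a sequence of blow-ups of a geometrically ruled model. Denote the centres by $p_i$ and the total exceptional divisors by $\Gamma_i$, and put $T=-\frac12K_{Y_0/B}$. Every $\mQ$-divisor $V$ of degree $d$ can be written
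\begin{equation}\label{coord}
V\equiv dT+wL-\sum\mu_i\Gamma_i,\qquad\text{and}\qquad V\cdot V'=dw'+d'w-\sum\mu_i\mu_i' .
\end{equation}
We call the $\mu_i$ the \emph{multiplicities} of $V$, and we put $V_0=dT+wL$. For $K$ we have $d=-2$, $w=0$ and $\mu_i=-1$. The multiplicities of $c_1$ are denoted by $m_i$.

\begin{prop}\label{model}
There is such a sequence for which $Y$ has no bad points, $1\le m_i\le\frac n2+2$, and $\epsilon\ge\sum\epsilon_i$. Here $\epsilon_i=4-m_i$ if $m_i\le2$, and $\epsilon_i=0$ otherwise.
\end{prop}

\begin{proof}
\emph{Construction.} A geometrically ruled surface has at most one negative curve, which is a section. The horizontal part $\Br^h$ of $\Br$ has coefficients at most half its degree, so $(\Br^h)^2\ge0$. As one does for hyperelliptic fibrations, choose $Y_0$ minimising $(\Br^h)^2$. An elementary transformation at a point of multiplicity $\mu$ changes this number by $(2n-\mu)^2-\mu^2$. So all multiplicities of $\Br^h$ are at most $n$.

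Now blow up bad points as long as there are any. Over a normal crossing point of the branch curve, $\hX$ has only quotient singularities. So the process stops, by embedded resolution. Consider one step $Y^+\to Y$, with centre $p$, exceptional curve $\Gamma$ and multiplicity $m$.

\emph{Upper bound.} We have $2m\le\operatorname{mult}_p\Br$. If $p$ lies on only one component of its fiber, then $2m\le n+3$. If it lies on two components whose multiplicities in the fiber add up to at least $3$, then $2m\le2n/3+6\le n+4$.

Otherwise $p$ lies on two reduced components $C$ and $C'$. The other components can be contracted one at a time without affecting $m$, so we may assume that the fiber of $Y^+$ is $C+C'+2\Gamma$. On $Y^+$ we have $C^2=-2$, hence $c_1C\ge-3$. Equality would make $C$ a connected component of $\Br$ with monodromy a $4$-cycle. This is impossible, because a punctured tubular neighbourhood of $C$ has fundamental group of order two. The same holds for $C'$, so $n=c_1(C+C')+2m\ge2m-4$.

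\emph{Lower bound and $(-1)$-curves.} The map $X^+\to X$ is a composition of blow-ups, with total exceptional divisors $G_j$. Write the pull-back of $\Gamma$ to $X^+$ as $Z+\sum r_jG_j$, with $Z$ coming from $X$. This pull-back has non-positive degree on every curve contracted in $Y$. Hence $r_j\ge0$, and $Z$ is a non-zero anti-nef cycle over the unique singular point above $p$. The projection formula gives
$$
Z^2-\sum r_j^2=-4,\qquad K_XZ-\sum r_j=2m-4 .
$$
As $Z^2<0$, all $r_j\le1$, and $r=\sum r_j=4+Z^2\le3$. The step raises $\epsilon$ by at least $r$.

Let $Z_0\le Z$ be the fundamental cycle. The singularity is not rational, so $p_a(Z_0)\ge1$ by \cite{A}. Therefore
$$
2m-4+r=K_XZ\ge K_XZ_0\ge-Z_0^2\ge1 .
$$
So $m\ge1$; moreover $r=3$ if $m=1$, and $r\ge1$ if $m=2$.

It remains to exclude $m=2$, $r=1$. In that case $Z^2=-3$, $Z_0^2=-1$, and $Z'=Z-Z_0>0$ consists of $(-2)$-curves. From $2Z_0Z'+Z'^2=-2$ we get $Z_0Z'=0$ and $Z'^2=-2$. So $Z'$ is a positive root of an ADE configuration. It is bounded by the highest root, which is the fundamental cycle of its support. Hence $Z'\le Z_0$, and $-2=ZZ'\ge ZZ_0=-1$, a contradiction.
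\end{proof}

We fix this model $Y$, except in Section \ref{examples}.

\section{The bundle of conics and a nef divisor}

\subsection{The resolvent cubic}
The determinant of a conic defines a binary cubic form $\Sym^3\sF\to\sO_Y(2c_1)$. It is the equation of Casnati's discriminant cover \cite{C}. We describe it on a small disc with coordinate $z$. The disc is either transversal to a curve of $Y$ at a general point, or contained in a general fiber.

Over the disc the cover has an equation $\prod_j((\xi-\xi_j^0)^{r_j}-z)=0$, with distinct constants $\xi^0_j$. Let $\xi_1,\dots,\xi_4$ be its roots. The cover is embedded in $\mP(\sE)$ by $(1:\xi:\xi^2)$. A basis of $\sF$ consists of the conic parametrised in this way and a conic cutting the quartic on it. The singular members are the three pairs of lines through the four points. So, for a suitable basis, the determinant is the classical resolvent:
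$$
\tfrac14\prod_{i=1}^3(U-u_iU'),\qquad
\begin{aligned}
u_1&=\xi_1\xi_2+\xi_3\xi_4,\\ u_2&=\xi_1\xi_3+\xi_2\xi_4,\\ u_3&=\xi_1\xi_4+\xi_2\xi_3 .
\end{aligned}
$$
Here $u_1-u_2=(\xi_1-\xi_4)(\xi_2-\xi_3)$, and similarly for the other differences. Their orders in $z$ are therefore:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
(r_j)&(1,1,1,1)&(2,1,1)&(3,1)&(2,2)&(4)\\ \hline
\text{orders}&0,0,0&0,0,\frac12&\frac13,\frac13,\frac13&0,0,1&\frac12,\frac12,\frac12
\end{array}
\end{equation}

Let $\sO(M)\subset\sF$ be a saturated line subsheaf with local generator $(U,U')$, and put $N=c_1-M$. The determinant restricts to a section of $2N-M$. Put $\theta_1=(U-u_1U')(u_2-u_3)$, and define $\theta_2,\theta_3$ cyclically, so that $\sum\theta_i=0$. Up to constants,
$$
\mathsf H=\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1\qquad\text{and}\qquad\mathsf J=(\theta_1\theta_2\theta_3)^2
$$
are the Hessian of the cubic, and the product of its discriminant with its square. So they are global sections of $2N$ and $6N$.

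The next lemma is essentially in \cite[Section 6]{Sch}.

\begin{lem}\label{factor}
A degree four map $h\colon F\to\mP^1$ factorises through a double cover of a curve of genus $\gamma$ if and only if its bundle of conics has a line subbundle of degree $g+1-2\gamma$ consisting of singular conics.
\end{lem}

\begin{proof}
Factorisations and subbundles of singular conics both correspond to monodromy invariant partitions of the sheets into two pairs. If $U=u_1U'$, then $\mathsf H=-\theta_2^2$ and $\ord\theta_2=\sum_{i\le2<j}\ord(\xi_i-\xi_j)$. This order is $1$ if the local monodromy exchanges the two pairs, and $0$ otherwise. Hence the quotient bundle has degree $2\gamma+2$.
\end{proof}

By $(*)$ and Lemma \ref{factor} we can fix $M$ of degree $\beta$ on which the determinant is not identically zero. (If $\alpha=\beta$, there are infinitely many choices of $M$, and at most three of them fail.) Then $N$ has degree $\alpha$, and the determinant defines an effective divisor
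$$
D\sim2N-M
$$
of degree $k$. In particular $k\ge0$ and $\alpha\ge5$. Since $\sF/\sO(M)$ is torsion free,
\begin{equation}\label{Pi}
c_2(\sF(2K))\ge\Pi:=(M+2K)(N+2K).
\end{equation}

\begin{lem}\label{boundary}
There is an effective $\mQ$-divisor $\Delta\equiv N$ with coefficients at most $1$. The coefficient is at most $2/3$ along the reduced components of $D$, and it is $0$ along those components of $D$ on which $\mathsf H$ does not vanish.
\end{lem}

\begin{proof}
Let $6\Delta$ be the divisor of a general linear combination of $\mathsf H^3$ and $\mathsf J$. Its moving part is reduced. By the Newton polygon, the fixed part contributes the coefficient $\min_i\ord\theta_i$ to $\Delta$.

One of $U,U'$ is a unit, so one of $U-u_1U'$ and $U-u_2U'$ has order at most $\ord(u_1-u_2)$. Thus $\min_i\ord\theta_i$ is at most the sum of two of the orders in a column of \eqref{table}, hence at most $1$.

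The divisor of $\mathsf J$ is $2D+\Br$, so along a reduced component of $D$ the coefficient is at most $5/6$. The $u_i$ lie in an extension of degree at most $3$, so the coefficient is a multiple of $\frac12$ or of $\frac13$. Hence it is at most $2/3$. The last assertion is clear.
\end{proof}

\subsection{A nef divisor}
Let $\Lambda$ be the horizontal part of $\Delta$. Let $\nu_i\in\mathbb Z$ and $\bar\nu_i\in[0,\alpha]$ be the multiplicities of $N$ and of $\Lambda$. For rational numbers $c\in[0,1]$ and $l\ge c$ define
$$
G=N_0+cK_0-\sum b_i\Gamma_i,\qquad
b_i=\begin{cases}\min\{\bar\nu_i-c,\ \alpha-2c\}&\text{if }\bar\nu_i>l,\\0&\text{otherwise.}\end{cases}
$$

\begin{prop}\label{nef}
\begin{enumerate}
\item We have $G\cdot C\ge0$ for every vertical curve $C$, and for every horizontal curve $C$ whose coefficient in $\Delta$ is at most $c$. In particular $G$ is nef if $c=1$.
\item If $b_i>0$, then $c-1\le\nu_i-b_i\le c+2$. If $b_i=0$, then $-1\le\nu_i\le l+2$.
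\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $C$ be vertical. Put $(\bar\nu,b)=(\bar\nu_i,b_i)$ if $C$ is the exceptional curve of $p_i$, and $(\bar\nu,b)=(\alpha,\alpha-2c)$ if $C$ comes from $Y_0$. Then $GC=b-\sum b_j$ and $0\le\Lambda C=\bar\nu-\sum\bar\nu_j$, where the sums run over the centres lying on $C$. If at most one $b_j$ is positive, then $GC\ge0$ by monotonicity. Otherwise $\sum b_j\le\bar\nu-2c\le b$.

Let $C$ be horizontal. Let $Y'$ be obtained from $Y_0$ by blowing up only the centres with $\bar\nu_i>l$, and let $\Lambda',C'$ be the images of $\Lambda,C$ in $Y'$. Numerically, $G$ is the pull-back of $\Lambda'+cK_{Y'/B}$ plus an effective vertical divisor. If $C'^2\le0$, then by adjunction and the Hurwitz formula
$$
(\Lambda'+cK_{Y'/B})C'\ge c\,(C'+K_{Y'/B})C'\ge0 .
$$
If $C'^2>0$, then $C'$ is nef, and it suffices that $K_{Y'/B}+\Lambda'$ be pseudoeffective. For a log canonical pair over a curve, the direct images of the Cartier multiples of the relative log canonical divisor are weakly positive (Campana; see \cite[Theorem 1.1]{F}). Apply this to the strict transform of $\Lambda'$ on a log resolution. Since $\alpha>2$, these direct images are non-zero, and pseudoeffectivity follows.

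(2) The number $\nu_i-\bar\nu_i$ is the sum of the coefficients in $\Delta$ of the one or two fiber components through $p_i$, minus the coefficient of the exceptional curve of $p_i$. So it lies in $[-1,2]$. This proves the claim, except for the upper bound when $\bar\nu_i>\alpha-c$. In that case $2\bar\nu_i>\alpha$, so only one fiber component passes through $p_i$. Then $\nu_i\le\alpha+1$ and $\nu_i-b_i\le1+2c\le c+2$.
\end{proof}

\subsection{Flags}
Given two classes $A_1,A_2$, put
$$
E_1=\tfrac12(N+A_1),\qquad E_2=\tfrac12(M+A_2),\qquad E_3=c_1-E_1-E_2,
$$
$$
\Omega=A_1M+A_2N-A_1^2-A_1A_2-A_2^2 .
$$
Expanding, we find $2\sum E_j(E_j+K)=P^2-\Pi-\Omega$.

A \emph{flag} is a filtration $0\subset\sE'\subset\sE''\subset\sE$ by saturated subsheaves of ranks one and two. It determines $A_1$ and $A_2$, by letting $E_3,E_2,E_1$ be the first Chern classes of the successive quotients. Then $c_2(\sE)\ge\sum_{i<j}E_iE_j$, and Proposition \ref{inv}(3) gives
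\begin{equation}\label{flag}
4\chi_f\le P^2-\Pi-\Omega .
\end{equation}

\section{The main inequality}

Put $\tau_c=\tau_{c,0}$ and $\lambda_c=\delta/W_c$. For any classes $N,M$ of degrees $\alpha,\beta$ on a geometrically ruled surface, with $P=M+N+2K$, we have
\begin{equation}\label{identity}
\Pi-\tau_cP^2=\lambda_c\,(N+cK)(2N-M).
\end{equation}
Indeed, by \eqref{coord} both sides are linear in the coefficients of $L$ in $M$ and $N$, and
$$
2(g-1)\tau_c=\alpha-4+\lambda_c(\alpha-2c)=\beta-4-\lambda_c(2\alpha-4c+k).
$$

In this section we take $c=l=\min\{1,2k/3\}$, $\tau=\tau_c$ and $\lambda=\lambda_c$. Setting $\xi=\max\{0,(2k-3)/g\}\in[0,1]$, we have
$$
3\lambda=\frac{1-\xi}{1+\xi},\qquad\rho=\frac{\xi(\xi g+3)}{2(1+\xi)},\qquad
0<\tau=\frac{2g-12+\rho}{9(g-1)}\le\frac{g-5}{4(g-1)} .
$$
Proposition \ref{nef} gives $GD\ge0$. For $k=0$ this is because $D$ is vertical, and for $k=1$ we use Lemma \ref{boundary}. By Proposition \ref{inv}, \eqref{Pi} and \eqref{identity},
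\begin{equation}\label{master}
\begin{aligned}
(1-\tau)K_f^2-4\chi_f&\ge\Pi-\tau P^2+(1-\tau)\epsilon\\
&=\lambda\,GD+\sum\phi_i+(1-\tau)\epsilon,
\end{aligned}
\end{equation}
where
$$
\phi_i=\tau(m_i-2)^2-(\nu_i-2)(m_i-\nu_i-2)+\lambda b_i(3\nu_i-m_i).
$$

\begin{lem}\label{local}
For every $i$ we have $\phi_i+(1-\tau)\epsilon_i>0$.
\end{lem}

\begin{proof}
We drop the index. We know that $b\ge0$ and that $\zeta=\nu-b$ lies in $[-1,3]$.

Let $m\le2$. The last term of $\phi$ can be negative only for $\nu=0$, and then it is at least $-m/3$. So $\phi\ge\tau-\frac73$ if $m=1$, and $\phi\ge-1$ if $m=2$. Since $\tau<\frac14$, the claim follows.

Let $m\ge3$. Put $x=m-2$, $d=3\nu-m$ and $y=x-x^2/(g-1)$. As $x\le(g+3)/2$ and $g\ge10$, we have $x\le g-4$ and $x\le4y$. Hence $y\ge\frac89$ if $x=1$, $y\ge\frac{14}9$ if $x=2$, and $y\ge2$ if $x\ge3$. Substitution gives
$$
9\phi=10y-8+\frac{\rho x^2}{g-1}+\frac{2d^2-\big(2\xi m+3\zeta(1-\xi)\big)d}{1+\xi}.
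$$
If $d<0$, the last numerator is at least $2d^2-3|d|$. This is at least $-1$, and it is positive when $m=3$, since then $3\mid d$. So $\phi>0$.

If $d\ge0$ and $m\le5$, then $(\nu-2)(m-\nu-2)\le0$, so $\phi\ge\tau x^2>0$.

Finally let $d\ge0$ and $m\ge6$. Replace $\zeta$ by $3$, minimise over real $d$, and then use $x\le4y$ and $y\ge2$:
\begin{align*}
9(1+\xi)\phi&\ge(1+\xi)(10y-8)-\tfrac12\xi(\xi+3)y-3\xi(1-\xi)x-\tfrac18(9-5\xi)^2\\
&\ge\big(10-\tfrac72\xi+\tfrac{23}2\xi^2\big)y-8(1+\xi)-\tfrac18(9-5\xi)^2\\
&\ge\tfrac{15}8(1-\xi)^2+18\xi^2>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the inequalities in part (1) and in Corollary \ref{cor}]
By \eqref{master} and Lemma \ref{local} we have $s(f)\ge4/(1-\tau)=36(g-1)/(7g+3-\rho)$.

Equality forces $Y=Y_0$, $\epsilon=0$, and equality in Proposition \ref{inv}(2). So $X=S$ and $K_f\equiv\frac12\pi^*P$. In particular $K_f$ is trivial on the curves contracted in $\hX$, and the stated description follows.

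For the Corollary, a balanced type has $k=(g+3)/2$ or $k=g/2$. By Lemma \ref{factor}, it can violate $(*)$ only if $g$ is even and $\gamma=(g-2)/4$. In that case \eqref{CS} applies.
\end{proof}

\section{Extremal fibrations}\label{examples}

Fix $g\ge10$ and a type with $k\ge0$. Let $Y=\mathbb F_e\to B=\mP^1$ with $e=12$. Let $\sigma=\{z=0\}$ be the negative section, and put $H=\sigma+eL$.

For a class $V$ of degree $d\ge0$ put $x(V)=V\sigma/e$. If $x\ge0$, then $V$ is globally generated. If $-d\le x\le0$, a general section of $V$ is $z^{\lceil-x\rceil}$ times a general section of a globally generated class. When moreover $x$ is an integer, this second factor has no zeros on $\sigma$.

Let $a_1\in\{0,1\}$ have the parity of $\alpha$, and write $k=a_2+2a_3$ as in the table below. Put
$$
N=\alpha H-ceL,\qquad A_2=a_2\sigma,\qquad M=2N-A_2-2A_3,
$$
with the following data.
$$
\begin{array}{c|l|c|c|c|c|c}
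&\text{type}&c&a_2&A_1&A_3&\Omega/e\\ \hline
\text{(a)}&k\ge2&1&0\text{ or }1&a_1H&a_3\sigma&a_1(2\alpha-3)\\
\text{(b)}&\alpha\text{ odd},\ \alpha<\beta,\ k\ge1&0&k&\sigma&0&(k+1)^2\\
\text{(b$'$)}&\alpha=\beta\text{ odd}&0&1&\sigma&a_3H&4\\
\text{(c)}&k=0&1/2&0&a_1\sigma&0&0\\
\text{(d)}&\alpha\text{ even},\ k=1&2/3&1&0&0&1/3
\end{array}
$$
The classes $E_j$ are integral, of degree at least two. Let $\sE=\bigoplus\sO(E_j)$ and $\sF=\sO(M)\oplus\sO(N)$. Define $X\subset\mP(\sE)$ by the two conics
$$
q_M=z^{a_2}y_2^2+p_1y_1y_3+p_2y_3^2,\qquad q_N=l_1y_1^2+l_2y_2^2+l_3y_3^2+l_4y_2y_3,
$$
with general coefficients. Here $p_1$ and $l_1$ are sections of $A_3$ and $A_1$. The values of $x$ for the other coefficients are:
$$
\begin{array}{c|cccc}
&p_2&l_2&l_3&l_4\\ \hline
\text{(a)}&a_2-1&2a_3-1&k+a_2-2&k-\frac32\\
\text{(b), (b$'$)}&a_2+1&0&2a_2+1&a_2+\frac12\\
\text{(c)}&a_1-\frac12&-\frac12&a_1-1&\frac14(2a_1-3)\\
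\text{(d)}&\frac13&-\frac23&\frac23&0
\end{array}
$$

\begin{prop}\label{ex}
The map $X\to B$ is a fourgonal fibration of genus $g$ and type $(\alpha,\beta)$, for which $h$ does not factorise. Its slope is $s_{c,\Omega/e}$ in cases {\rm(a)}, {\rm(b)}, {\rm(c)}, {\rm(d)}, and $\frac{16(g^2+4g-9)}{3g^2+16g-11}$ in case {\rm(b$'$)}.
\end{prop}

\begin{proof}
\emph{The surface $X$ is smooth and finite over $Y$.} Differentials are written up to units. Away from $\sigma$, Bertini's theorem applies where $y_3\ne0$. Points with $y_3=0$ have $y_2=l_1=0$ and occur only in case (a). There $dq_M=dy_3$ and $dq_N=dl_1$. A curve in a fiber would contain such a point. But there $q_M$ is a smooth conic, and $q_N$ is non-zero and not proportional to it. Over $\sigma$ we argue case by case.

(a) If $a_2=0$, the points over $\sigma$ form the smooth curve $y_2=l_1y_1^2+l_3y_3^2=0$. If $a_2=1$, they form the smooth curve $y_3=l_1y_1^2+l_2y_2^2=0$. Here $l_1$ is a unit, and $dq_M=dz$ along the curve. (For $k=2$ this uses that $l_3|_\sigma$ is a general constant.)

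(b), (b$'$) Bertini's theorem applies except at $(1:0:0)$, where $dq_M=dy_3$ and $dq_N=dz$. The conic $q_M$ is a pair of lines through $(0:1:0)$, and this point is not on $q_N$.

(c) The conic $q_M$ is smooth and meets $q_N$ in a single point, where $dq_N=dz$.

(d) Bertini's theorem applies except at $(0:1:0)$, where $dq_M=dz$ and $dq_N\equiv dy_3$ modulo $dz$. The conic $q_N$ is smooth, while $q_M$ is a pair of lines.

\emph{Invariants.} By \cite{CE}, $\sE$ and $\sF$ are the bundles of the cover $X\to Y$, and $\omega_{X/Y}=\sO_X(1)$. As all $E_j$ have degree at least two, the fibers of $X\to B$ are connected and $K_{X/B}$ is nef on them. The inequalities in Proposition \ref{inv}(1), \eqref{Pi} and \eqref{flag} are now equalities. So $K_f^2=P^2-\Omega$ and $K_f^2-4\chi_f=\Pi$.

Except in case (b$'$), we have $2N-M=k\sigma$ and $(N+cK)\sigma=0$. Thus $P^2=(g-1)W_ce$, and $\Pi=\tau_cP^2$ by \eqref{identity}. In case (b$'$) we have $P^2=(g-1)(g+5)e$ and $\Pi=\frac14(g^2-25)e$. The slopes follow.

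\emph{The map $h$ does not factorise.} Over a general fiber, the resolvent equation $\det(Uq_M+q_N)=0$ reads $\Psi=1$, where
$$
\Psi=\frac{(z^{a_2}U+l_2)\big(4l_1(p_2U+l_3)-p_1^2U^2\big)}{l_1l_4^2}.
$$
Since $l_4$ can be rescaled, this is a general level curve of $\Psi$. If it were reducible, Stein factorisation would make $\Psi$ a cubic polynomial, with constant coefficients, in a function linear in $U$. The coefficient of $U^3$ would then be a cube. But it has a double pole at each moving zero of $l_4$. So $h$ does not factorise, by Lemma \ref{factor}. As $g\ge10$, Castelnuovo's inequality then excludes pencils of smaller degree.
\end{proof}

Case (c), and case (a) with $\alpha$ even, attain the bound of part (1). This completes the proof of part (1), and gives the sharpness in Corollary \ref{cor} of all bounds but $16(g-1)/(3g+2)$. That bound is attained by $y_1^2=p$, $y_2^2=q$ over $\mP^1\times\mP^1$, for general forms of bidegrees $(\alpha,0)$ and $(\beta,2)$, when $\alpha$ and $\beta$ are even. For $g=4\gamma+2$ one uses instead the double covers of $B\times\Gamma$ of \cite[Example 4.1]{CS}, with $\Gamma$ hyperelliptic of genus $\gamma$; they have slope $4(g-1)/(g-\gamma)=16(g-1)/(3g+2)$, and balanced type by Lemma \ref{factor}. Only the latter family is needed here, since a balanced type of even genus has $\alpha+\beta$ odd.

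All the values in part (2) are attained as well. It remains to prove that they are lower bounds.

\section{The least slope in large genus}

From now on $g$ is large, and all implied constants are absolute. Let $\frac29-\frac2g\le\tau\le\frac14$, and put
$$
\Phi=(1-\tau)K_f^2-4\chi_f,\qquad Q=\Pi-\tau(P^2-\Omega).
$$
We must show that $\Phi\ge0$ for the appropriate $\tau$. We have
$$
\Phi\ge Q+(1-\tau)\epsilon
$$
for the \emph{trivial choice} $A_1=A_2=0$, as in \eqref{master}. The same holds for every flag, by Proposition \ref{inv}(1), \eqref{Pi} and \eqref{flag}. Let $a_1,a_2$ be the degrees of $A_1,A_2$, and put
$$
J=A_1+A_2,\qquad j=a_1+a_2,\qquad d_1=\beta-2a_1-a_2,\qquad d_2=\alpha-a_1-2a_2 .
$$

\subsection{Reduction to a geometrically ruled surface}
Take the divisor $G$ with $c\in\{0,1\}$ and $l=7$. Put
$$
t_i=\frac{b_i}{\alpha-2c},\quad t=\sum t_i,\quad r_i=\frac{\nu_i}{\alpha-c},\quad
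\omega(V)=\frac{G\cdot V}{\alpha-2c},\quad e=\frac{\omega(N)}{\alpha-c}.
$$
For $V$ as in \eqref{coord} define $V^\flat=dT+w^\flat L$ by $w^\flat=\omega(V)-de/2$. Then
\begin{equation}\label{w}
w=w^\flat+\sum t_i(\mu_i-dr_i/2).
\end{equation}
Let $Q^\flat$ be obtained from $Q$ by replacing $K$ with $K_0$, and each of $N,M,A_1,A_2$ with its $\flat$-class. Using the classes $d(T+\frac12L)$ instead, we get the number
$$
Q_*=\alpha\beta-2n-\tau n(n-4)+\tfrac\tau2\big(a_1(\beta+d_1)+a_2(\alpha+d_2)\big).
$$

\begin{lem}\label{flat}
Let $\vartheta=7/15$ if $c=1$, and $\vartheta=1/3$ if $c=0$. Then
$$
\Phi\ge Q^\flat+\Big(\vartheta n-\frac{3|Q_*|}{\alpha-1}\Big)t .
$$
If $a_1,a_2,d_1,d_2\ge0$, the coefficient of $t$ is positive, and it is at least $n/6$ when $c=1$.
\end{lem}

\begin{proof}
Write $Q=q+\kappa c_1K+4(1-\tau)K^2$, where $\kappa=2-4\tau\ge1$ and $q$ is the quadratic form $(1-\tau)MN-2\tau\sum E_j^2$. Let $\mathbf d$ and $\boldsymbol\mu_i$ be the vectors of degrees and of multiplicities of $(N,M,E_1,E_2,E_3)$. Then $Q_*=q(\mathbf d)-\kappa n$. Put $\Sigma_i=m_i-nt_i$. By \eqref{coord} and \eqref{w} we have $Q=Q^\flat+\sum\psi_i$, where
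$$
\psi_i=\big[-q(\boldsymbol\mu_i-t_i\mathbf d)+\kappa(1-2t_i)\Sigma_i-4(1-\tau)\big]+\kappa nt_i(1-t_i)-t_i(r_i-t_i)Q_* .
$$
With $\zeta_i=\nu_i-\alpha t_i$, the Cauchy--Schwarz inequality gives
$$
-q(\boldsymbol\mu_i-t_i\mathbf d)\ge\tfrac{2\tau}3\Sigma_i^2-(1-\tau)\zeta_i(\Sigma_i-\zeta_i).
$$

Suppose $t_i=0$, and write $m=m_i$ and $\nu=\nu_i\le9$. Then
$$
\psi_i\ge\tfrac{2\tau}3m(m-3)-(1-\tau)(\nu-2)(m-\nu-2).
$$
For $m\le2$ this exceeds $-(1-\tau)\epsilon_i$. For $m\ge3$ and $\nu\le2$ it is non-negative. For $3\le\nu\le9$ it is positive for all real $m$ when $\tau=2/9$: the discriminant in $m$ is a positive multiple of $105\nu^2-1260\nu+2244<0$. This persists for $\tau$ near $2/9$. For $m\ge3$, non-negativity also persists when $\tau$ increases. So $\psi_i+(1-\tau)\epsilon_i\ge0$ in all cases.

Suppose $t_i>0$. By Proposition \ref{nef}(2), $\zeta_i$ is bounded and $|r_i-t_i|\le3/(\alpha-1)$. So we must show that the bracket plus $nt_i(1-t_i-\vartheta)$ is non-negative. The bracket is at least $\Sigma_i^2/8-O(1)$. If $t_i\ge0.52$, then $\Sigma_i\le2-n/50$ by Proposition \ref{model}, and we are done. Otherwise $nt_i(1-t_i-\vartheta)\ge nt_i/75$, and we are done unless $t_i=O(1/g)$.

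In that last case we work up to $O(1/g)$. Then $\zeta_i\in[c-1,c+2]$, and minimising over $\Sigma_i$ bounds the bracket below by
$$
(1-\tau)(\zeta_i^2-4)-\tfrac3{8\tau}\big(\kappa-(1-\tau)\zeta_i\big)^2 .
$$
This is concave in $\zeta_i$. For $\tau\in[\frac29,\frac14]$ its values at $-1,0,3$ exceed $-8.4,-5.2,0$ respectively. On the other hand $nt_i(1-\vartheta)\ge2(7-c)(1-\vartheta)$, which is $28/3$ for $c=0$ and $6.4$ for $c=1$. This proves the first assertion.

Finally,
$$
Q_*\le\tfrac79\alpha\beta-\tfrac4{27}n^2+O(n)\le0.099\,n\alpha+O(n).
$$
Under the sign conditions we also have $Q_*\ge\alpha\beta-n^2/4-O(n)\ge-n\alpha/12-O(n)$. So $3|Q_*|/(\alpha-1)\le3n/10$.
\end{proof}

\begin{lem}\label{pairs}
For $V$ of degree $d$ put $v(V)=\omega(V)-d(e-t)/2$. If $C\ne C'$ are horizontal curves of degrees $d,d'$, then $v(C)/d+v(C')/d'\ge0$. If $d\ge2$, then $v(C)\ge0$.
\end{lem}

\begin{proof}
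By \eqref{w} we have $w/d\le v(C)/d+\sum t_i(\mu_i/d-\frac12)$, with $0\le t_i\le1$ and integers $0\le\mu_i\le d$. Insert this in $CC'\ge0$ and in $C(C+K)\ge0$. Then use
$$
\frac{\mu\mu'}{dd'}\ge\max\Big\{0,\frac\mu d+\frac{\mu'}{d'}-1\Big\},\qquad
\frac{\mu(\mu-1)}{d(d-1)}\ge\max\Big\{0,\frac{2\mu}d-1\Big\}.\qedhere
$$
\end{proof}

Put $x(V)=\omega(V)-de$. The product of two $\flat$-classes is $d\,\omega(V')+d'x(V)$, so
\begin{equation}\label{Om}
\Omega^\flat=a_1x(M)+a_2x(N)+(a_1^2+a_1a_2+a_2^2)e+d_1\omega(A_1)+d_2\omega(A_2).
\end{equation}
Here $x(N)=-ce$ and $x(M)=(k-2c)e-\omega(D)$. The $\flat$-value of $P^2$ is $(g-1)(W_ce-2\omega(D))$. So for $\tau=\tau_{c,\eta}$ the identity \eqref{identity} gives
\begin{equation}\label{Qflat}
Q^\flat=\frac{\delta(\alpha-2c)+2\tau\eta}{W_c}\,\omega(D)+\tau(\Omega^\flat-\eta e).
\end{equation}

A \emph{splitting flag} is a flag which on a general fiber is given by the summands of $\sE$, in decreasing order of degree. It satisfies $d_1\ge d_2\ge0$, and $a_1\equiv\alpha$, $a_2\equiv\beta$ modulo $2$. We need three more facts about it.
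\begin{itemize}
\item The map $\sF\to\sO(2E_1)$ is non-zero, because $\pi$ has no rational section. So $A_1$ or $A_1+N-M$ is effective, and $a_1\ge0$.
\item The conics of $M$ are generically smooth, so $M\to\Sym^2(\sE/\sE')$ is non-zero. Hence $a_2\ge0$.
\item The inclusion $\sE'\subset\sE$ defines an effective divisor $\Theta\sim R-\hpi^*E_3$ on $\hX$, where $R$ is the ramification divisor. We have $\hpi_*\Theta\sim2J$.
\end{itemize}
Suppose now that $c=1$, $\delta\ge1$ and $\omega(D)\le ke$. Then $G$ is nef and $e\ge0$. Also $\omega(M-N)=(\alpha-1)e-\omega(D)\ge0$. Hence $\omega(A_1)\ge0$, and
\begin{equation}\label{signs}
x(M)\ge-2e,\qquad d_1\omega(A_1)+d_2\omega(A_2)\ge d_2\,\omega(J)\ge0 .
\end{equation}

\subsection{The types with $\alpha$ odd, $\alpha<\beta$ and $k\ge2$}
Take $c=1$, $\eta=2\alpha-3$ and $\tau=\tau_{1,\eta}$. Since $\eta\le W_1$, we have $\tau\le\frac{g-5}{4(g-2)}$.

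\emph{Step 1.} If $\omega(D)\ge ke$, make the trivial choice. Then $Q^\flat\ge0$ by \eqref{Qflat}, because $2k\delta\ge g$ implies $k\delta(\alpha-2)\ge\tau\eta(g-3)$.

So assume $\omega(D)\le ke$. We have $2\eta=W_1+\delta$ and $\tau(W_1-1)\le\alpha-2$. Hence the coefficient of $\omega(D)$ in \eqref{Qflat} is at least $\tau(1+\delta)$. For a flag with $a_1\ge1$, use $\omega(D)+x(M)=(k-2)e$ and $x(M)\ge-2e$ in \eqref{Om}. We get
\begin{equation}\label{key}
Q^\flat/\tau\ge\delta\,\omega(D)+d_1\omega(A_1)+d_2\omega(A_2)-\mathfrak d\,e,
\end{equation}
where
$$
\mathfrak d=\beta-2-(a_1-1)^2-a_2(a_1+a_2-1).
$$
Note that $\tau\mathfrak d\le n/6$. So by Lemma \ref{flat} it suffices to bound the first three terms of \eqref{key} below by $\mathfrak d(e-t)$, or by $0$ if $\mathfrak d\le0$.

\emph{Step 2.} Take a splitting flag; then $a_1$ is odd. By \eqref{signs} we may assume $\mathfrak d>0$, so that $j=O(\sqrt g)$. The image of $M$ in $\Sym^2(\sE/\sE')$ is a binary quadratic form, whose discriminant is a section of $J+N-M$.

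If this section is non-zero, then $\omega(J)+\omega(D)\ge(\alpha-1)e$. The three terms are then at least $\min\{\delta,d_2\}(\alpha-1)e\ge(\beta-2)e$, and we are done.

\emph{Step 3.} Otherwise the binary form is a square. Change $\sE''$ so that, in local bases adapted to the flag, the conic of $M$ is
$$
q_M=p_0y_2^2+y_3(p_1y_1+p_2y_2+p_3y_3).
$$
This does not change $j$. Now $p_0$ and $p_1$ are non-zero sections of $A_2$ and of $A_3:=N-E_2$. The coefficient of $y_1^2$ in the other conic is a non-zero section of $A_1$. We regard the $A_i$ as effective divisors, so that $D=A_2+2A_3$. We may again assume $\mathfrak d>0$. As $a_1$ is odd,
$$
d_1-\mathfrak d=(a_1-1)(a_1-3)+a_2(a_1+a_2-2)\ge0 .
$$
The divisors $A_1$ and $A_3$ have no common component. Indeed, over such a curve the point $(1:0:0)$ would lie on $\hX$ and would be singular on $\{q_M=0\}$, against the normality of $\hX$.

Suppose that $A_3$ has degree $a_3>0$. Averaging Lemma \ref{pairs} over the horizontal components gives
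$$
\omega(A_1)/a_1+\omega(A_3)/a_3\ge e-t .
$$
Since $a_2\le k-2$, we also have
$$
2\delta a_3-\mathfrak d\ge(\delta-1)(k-2)-a_2(\delta-a_2)\ge0 .
$$
So the three terms are at least $\mathfrak d(e-t)$.

Suppose that $a_3=0$. Then $a_2=k\ge2$, and
$$
\delta+d_2-\mathfrak d=(a_1-1)(a_1-2)+1+a_2(a_1+a_2-3)>0 .
$$
If $J$ has two horizontal components, or one of degree at least two, then $\omega(J)\ge e-t$ by Lemma \ref{pairs}. Again we are done. In all the cases so far, $s(f)\ge s_{1,2\alpha-3}$.

\emph{Step 4.} In the remaining case $a_3=0$, and the only horizontal component of $J$ is a section $\sigma$. Along $\sigma$, $p_1$ is a unit and $p_0$ vanishes to order $k\ge2$. So $q_M$ is a pair of lines whose node is singular on the threefold $\{q_M=0\}$. By normality the other conic does not pass through the node. This means that $M$ is a simple root of the resolvent along $\sigma$, so $\mathsf H$ does not vanish there. By Lemma \ref{boundary}, $\sigma$ does not occur in $\Delta$.

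We start afresh with $c=0$ and $\eta=(k+1)^2$. Since $k=O(\sqrt g)$, the value $\tau=\tau_{0,\eta}$ is admissible. By Proposition \ref{nef}, $\omega$ is still non-negative on $A_1$, $A_2$ and $D$. If $e\le0$, the trivial choice gives $Q^\flat\ge0$. If $e\ge0$, our flag gives
$$
\Omega^\flat\ge(a_1+k)^2e-a_1\omega(D).
$$
Then $Q^\flat\ge0$ by \eqref{Qflat}, because $\delta\alpha/W_0\sim g/9$ while $a_1=O(\sqrt g)$. So $s(f)\ge s_{0,(k+1)^2}$.

\subsection{The two remaining types}
We take $c=1$. By Lemma \ref{pairs} at most one curve has $v<0$, and it is a section $\sigma$. Put $e'=-2v(\sigma)$. If there is no such curve, take any section $\sigma$ and put $e'=0$. Define
$$
x'(V)=v(V)-de'/2,\qquad\omega'(V)=v(V)+de'/2 .
$$
By Lemma \ref{pairs}, an effective $\mQ$-divisor $V$ with coefficient $\mu$ along $\sigma$ satisfies
\begin{equation}\label{sigma}
x'(V)\ge-\mu e',\qquad\text{and in particular}\qquad\omega'(V)\ge0 .
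\end{equation}
The first inequality also holds if $\hpi^*V$ has a section of order at most $\mu r$ along some curve over $\sigma$ of ramification index $r$. Indeed, by the Newton polygon, for some $i$ the $i$-th coefficient of its characteristic polynomial is a section of $iV$ of order at most $i\mu$ along $\sigma$.

Fix a splitting flag. From $\Br$, from $\Delta$, and from the saturated inclusion $\sO(-E_1)\subset\hpi_*\sO_{\hX}$, we get
\begin{equation}\label{three}
x'(c_1)\ge-\tfrac32e',\qquad x'(N)\ge-e',\qquad x'(E_1)\ge-e' .
\end{equation}

\begin{lem}\label{two}
If $j=2$, then $x'(c_1)\ge e'-5\omega'(J)$.
\end{lem}

\begin{proof}
The divisor $\hpi_*\Theta\sim2J$ has degree four. If its coefficient along $\sigma$ is at most three, then $\omega'(J)\ge e'/2$, and \eqref{three} concludes.

Otherwise consider the points of $\hX$ over a general point of $\sigma$. Let $r$ denote the ramification index and $\theta$ the multiplicity of $\Theta$ at such a point, so that $\sum\theta=4$. The divisor $\Theta$ is cut by a line, and the fiber is an intersection of conics. Hence $\sum\min\{\theta,r\}\le2$. So at some point either $\theta=4$ and $r\le2$, or $\theta\ge2$ and $r=1$. At this point the effective divisor
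$$
R+\hpi^*\hpi_*\Theta-\Theta\sim\hpi^*(E_3+2J)
$$
has multiplicity $5r-1-\theta\le\frac52r$. Thus $x'(E_3+2J)\ge-\frac52e'$. As $c_1=2(E_3+2J)-3J$, we get $x'(c_1)\ge e'-3\omega'(J)$.
\end{proof}

Let $Q'$ and $\Omega'$ be defined like $Q^\flat$ and $\Omega^\flat$, but with the classes $dT+v(V)L$. Formula \eqref{Om} holds for $\Omega'$, with primes throughout. By linearity $Q^\flat=Q'-tQ_*$. So by Lemma \ref{flat},
\begin{equation}\label{crit}
\Phi\ge0\quad\text{as soon as}\quad Q'\ge0\ \text{ and }\ |Q_*|\le2n/5 .
\end{equation}
The same holds if $Q'$ and $|Q_*|$ are replaced by their weighted means over the trivial choice and a flag.

\medskip
\emph{The type with $\alpha=\beta$ odd.} Take $\tau=\frac{g^2-25}{4(g^2+4g-9)}$. The integers $a_1\le a_2$ are odd, and $|Q_*|\le jn/8+O(1)$. Give weight $2/j$ to the flag and weight $1-2/j$ to the trivial choice. The mean of $|Q_*|$ is then at most $n/4+O(1)$. By \eqref{identity} and \eqref{Om}, the mean of $Q'/\tau$ is
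\begin{multline*}
\frac2j\Big[a_1x'(c_1)+2(a_2-a_1)x'(E_1)+(2a_1a_2+a_2^2)e'+d_2\omega'(J)\Big]\\
-4e'-\frac8{n+2}\big(x'(c_1)-e'\big).
\end{multline*}
If $j=2$, this equals $\frac{n-6}{n+2}(x'(c_1)-e')+(\alpha-3)\omega'(J)$. It is non-negative by Lemma \ref{two}.

If $j\ge4$, then $a_2\ge3$. The coefficient of $x'(c_1)$ is non-negative, because $d_2\ge0$ gives $4j\le n+2a_1$. By \eqref{three} the mean is at least
$$
\tfrac2j\big(a_2^2+2a_1a_2-4a_2-\tfrac32a_1\big)e'\ge0 .
$$
In both cases $\Phi\ge0$ by \eqref{crit}.

\medskip
\emph{The type with $k=1$.} Put $(c_0,\eta_0)=(\frac23,\frac13)$ if $\alpha$ is even, and $(c_0,\eta_0)=(0,4)$ if $\alpha$ is odd. Take $\tau=\tau_{c_0,\eta_0}$. For odd $\alpha$ and large $g$, $s_{0,4}$ is the smaller of the two values in the Main Theorem. We can write $\tau=\tau_{1,\eta}$, where $\eta$ tends to $5/6$, respectively $11/2$, as $g\to\infty$.

If $\omega(D)\ge e$, the trivial choice gives $Q^\flat\ge0$. Otherwise, by \eqref{Om} and \eqref{signs}, the splitting flag has
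$$
\Omega^\flat\ge(a_1^2+a_1a_2+a_2^2-2a_1-a_2)e .
$$
Here $a_2$ is odd. If $j\ge3$, the coefficient of $e$ is at least $2$ for even $\alpha$ and at least $6$ for odd $\alpha$, so $Q^\flat\ge0$.

We are left with $a_2=1$ and $a_1\le1$. For degree reasons $q_M$ has the shape found in Step 3, so $A_1$ and $A_2$ are effective. Moreover $|Q_*|\le n/3+O(1)$. Applying \eqref{identity} with the value $\frac23$ in place of $c$, we find
\begin{multline*}
Q'=\tfrac13\big[(\alpha-\tfrac43)\omega'(D)+x'(N)+\tfrac23e'\big]+\tau\Omega'\\
-(\tau-\tau_{2/3})(g-1)\big[(n+2)e'+6x'(N)-2\omega'(D)\big],
\end{multline*}
where $\tau-\tau_{2/3}=O(g^{-2})$. This is a linear form in $e'$, $x'(N)$, $\omega'(D)$, $\omega'(A_1)$ and $\omega'(A_2)$. The coefficient of $x'(N)$ lies in $(0,2)$, and the last three coefficients tend to $+\infty$ with $g$. By the choice of $\tau$, the form vanishes when $x'(N)=-c_0e'$ and the last three variables are zero. So $Q'\ge0$ follows from
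$$
x'(N)+c_0e'\ge-2\big(\omega'(D)+\omega'(J)\big).
$$

For odd $\alpha$ this holds by Lemma \ref{two}, since $3x'(N)=x'(c_1)+\omega'(D)-e'$. Let $\alpha$ be even. If $\sigma$ is a component of $D$, it is reduced, so $x'(N)\ge-\frac23e'$ by Lemma \ref{boundary} and \eqref{sigma}. Otherwise $\omega'(D)\ge e'$, and \eqref{three} concludes. Thus $\Phi\ge0$ by \eqref{crit}.

Together with Proposition \ref{ex}, this completes the proof of the Main Theorem.\qed

\end{document}
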